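\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\bF{\mathbb F}\def\bA{\mathbb A}
\def\K{\mathcal K}\def\F{\mathcal F}\def\M{\mathcal M}\def\cO{\mathcal O}
\def\D{\mathcal D}\def\V{\mathcal V}\def\cA{\mathcal A}\def\cC{\mathcal C}\def\p{\mathfrak p}
\def\Sha{\mathrm{III}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Irr}{Irr}
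\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Tamagawa numbers, norm relations and wild reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05, Secondary: 11G07, 11G10, 11G40}

\begin{abstract}
Aylward showed that twisted root numbers determine the product of Tamagawa factors in a $K$-relation up to norms from $K$, when $K$ is quadratic and the elliptic curve is semistable above $2$ and $3$. We prove this for all elliptic curves over number fields and, up to norms and squares, for all Galois number fields $K$. We also prove it for principally polarised abelian varieties with arbitrary reduction at odd primes and tame reduction above $2$. It follows that, for every elliptic curve, the norm relations test of Dokchitser, Evans and Wiersema is a consequence of the parity conjecture for twists.
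\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

There are two ways to predict from local data that an elliptic curve $E/L$ has a point of infinite order over a Galois extension $F/L$. One is to find a self-dual representation of $G=\Gal(F/L)$ whose twisted root number is $-1$. The other is the \emph{norm relations test} of Dokchitser, Evans and Wiersema \cite{DEW}, which asks whether a certain product of Tamagawa numbers is a norm. Aylward \cite{Ay} proved that every prediction of the second kind is also one of the first kind, provided that $E$ is semistable above $2$ and $3$. She deduced this from a formula for the product in terms of root numbers. We remove the hypothesis on $E$, and extend the formula to larger coefficient fields and to abelian varieties.

\subsection{Tamagawa numbers in $K$-relations}
Let $K/\Q$ be a finite Galois extension. Following \cite{Ay}, a formal sum $\Theta=\sum n_iH_i$ of subgroups of $G$ is a \emph{$K$-relation} if
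$$\C[G/\Theta]:=\bigoplus_i\C[G/H_i]^{\oplus n_i}=\bigoplus_{\sigma\in\Gal(K/\Q)}\rho^\sigma$$
for a virtual representation $\rho$ whose character field $\Q(\rho)$ lies in $K$. If $\rho=0$ it is a \emph{Brauer relation}. Each rational representation $\tau$ has a regulator constant $\cC_\Theta(\tau)$, recalled in \S\ref{s:rep}.

\begin{theorem}\label{main}
Let $A$ be a principally polarised abelian variety over a number field $L$. If $\dim A>1$, assume that at each prime above $2$ it becomes semistable over a tamely ramified extension. Let $F/L$ be a finite Galois extension with group $G$. Then for every finite Galois extension $K/\Q$ and every $K$-relation $\Theta=\sum n_iH_i$,
$$\prod_i(C_{A/F^{H_i}})^{n_i}\equiv\prod_{\tau\in\Irr_\Q(G)}\cC_\Theta(\tau)^{u(A/L,\chi_\tau)}\mod N_{K/\Q}(K^\times)\cdot\Q^{\times2}.$$
Here $\chi_\tau$ is a complex irreducible constituent of $\tau$. The exponent $u(A/L,\chi)$ is $1$ if $\chi$ is self-dual with $w(A/L,\chi)=-1$, and is $0$ otherwise.
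\end{theorem}

For elliptic curves there is no hypothesis. Squares are norms from every quadratic field, so the theorem contains the main theorem of \cite{Ay}. For larger $K$ the modulus is in general finer than the one given by the quadratic subfields. For instance, $19$ is a norm from $\Q(\sqrt5)$, but it is not a square times a norm from $\Q(\zeta_5)$.

\begin{example}
Let $\Gal(F/\Q)$ be dihedral of order $42$, and let $\chi_n$ be a two-dimensional irreducible representation with image of order $2n$. With the regulator constants computed in \cite{Ay}, we get
$$\frac{C_{E/F^{C_2}}\,C_{E/\Q}}{C_{E/F^{D_7}}\,C_{E/F^{S_3}}}\equiv3^{u(E/\Q,\chi_7)+u(E/\Q,\chi_{21})}$$
modulo norms from $\Q(\sqrt{21})$. This now holds for every $E/\Q$, including $y^2=x^3-x$ and $y^2=x^3+1$, however $2$ and $3$ ramify in $F$.
\end{example}

\begin{theorem}[Corollary \ref{nrt}]
For every elliptic curve over a number field, the parity conjecture for twists implies the norm relations test.
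\end{theorem}

\begin{remark}
We expect Theorem \ref{main} to hold for all principally polarised abelian varieties. We do not prove it when $\dim A>1$ and the reduction at a prime above $2$ is wild.
\end{remark}

\subsection{Earlier work and method}
For Brauer relations, the underlying local statement is due to T.~and V.~Dokchitser \cite[Theorem 3.2]{DD1}. Apart from cyclic extensions, their theorem covers elliptic curves that are semistable or have residue characteristic at least $5$, and most semistable abelian varieties. They expected it to hold for all principally polarised abelian varieties. Betts and V.~Dokchitser \cite{BeD} completed the semistable case, and \cite{DD2} treats some twists of elliptic curves with additive reduction above $2$ and $3$. Aylward extended the local theorem of \cite{DD1} for elliptic curves to quadratic $K$ by explicit computation.

Such computations are not available for wild reduction. Instead we first prove the local statement for isotrivial abelian varieties in positive characteristic, where the Birch--Swinnerton-Dyer formula is a theorem and $L$-values supply the norms. In odd residue characteristic, Artin induction replaces the base field by highly ramified fields, which are close to positive characteristic in the sense of Deligne \cite{De3}. In residue characteristic $2$, a cruder comparison reduces the problem to $2$-groups. There we use the global-to-local method of \cite{DD2}, with CM points as the global input.

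Close fields were used in the opposite direction, for the Kramer--Tunnell conjecture, by \v Cesnavi\v cius and Imai \cite{CI}. Lemma \ref{congr} is in the spirit of Chai--Yu \cite{CY}, and the pairing in Proposition \ref{toric} is a local analogue of the one studied by Poonen--Stoll \cite{PS}. Appendix \ref{s:cm} follows the strategy of Cornut--Vatsal \cite{CV}. The Andr\'e--Oort conjecture is used in a similar way in \cite{BT}.

\subsection{Layout}
Section \ref{s:rep} contains the representation theory. Section \ref{s:main} states the local theorem, deduces Theorem \ref{main}, and then proves the local theorem. Section \ref{s:app} gives applications. Two arguments about elliptic curves in residue characteristic $2$ are placed in the appendices.

\subsection{Notation}
All abelian varieties called $A$ or $B$ are principally polarised. Fix a non-zero invariant form $\omega$ of top degree on $A$ over its base field. Over a non-Archimedean local field $\M$, put
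$$C(A/\M)=c(A/\M)\,|\omega/\omega^0|_\M,$$
where $c$ is the Tamagawa number and $\omega^0$ is a N\'eron form over $\M$. Over a global field $M$, we write $C_{A/M}$ for the product of these terms over the finite places. Local and global twisted root numbers are written $w(A/\,\cdot\,,\rho)$. The dual $p^\infty$-Selmer group tensored with $\Q_p$ is $X_p(A/F)$. A congruence between non-zero rational numbers with no modulus is taken modulo $\Q^{\times2}$.

\section{Norm functions on the Burnside ring}\label{s:rep}

Let $G$ be a finite group with Burnside ring $\mathrm B(G)$ and representation ring $R(G)$. A \emph{function} will mean a homomorphism from the additive group of $\mathrm B(G)$ to $\Q^\times/\Q^{\times2}$. It is given by its values on subgroups.

\begin{definition}
We call $f$ a \emph{norm function} if $f(H)=c(\C[G/H])$ for a Galois-equivariant homomorphism $c\colon R(G)\to\overline\Q{}^\times$. We write $f\sim f'$ if $f/f'$ is a norm function.
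\end{definition}

To give $c$ is to give an element $c(\chi)\in\Q(\chi)^\times$ for one irreducible $\chi$ in each Galois orbit. On a $K$-relation a norm function takes the value $N_{K/\Q}(c(\rho))$, and on a Brauer relation it is trivial.

Let $\tau$ be a rational representation. For a $G$-automorphism $\alpha$ of $\tau$, the function $H\mapsto\det(\alpha\mid\tau^H)$ is a norm function, with $c(\chi)=\det(\alpha\mid\Hom_G(\chi,\tau\otimes\overline\Q))$. In particular $a^{\dim\tau^H}$ and $a^{[G:H]}$ are norm functions for $a\in\Q^\times$. Given a non-degenerate invariant rational bilinear form on $\tau$, put, as in \cite{DD1,Ay},
$$\D_\tau(H)=\det\bigl(\tfrac1{|H|}\langle\,,\rangle\mid\tau^H\bigr),\qquad\cC_\Theta(\tau)=\D_\tau(\Theta).$$
The next lemma restates some of their results in the present language.

\begin{lemma}\label{reg}
\begin{enumerate}
\item Up to $\sim$, the function $\D_\tau$ is independent of the form.
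\item If every orthogonal irreducible representation has even multiplicity in $\tau$, then $\D_\tau\sim1$.
\item For a rational representation $\tau$ of $D\le G$, one has $\D_{\Ind\tau}\sim\D_\tau\circ\Res_D$.
\item If $D\le G$ is cyclic, then $\D_{\Q[G/D]}\sim1$. If $G$ is cyclic, then $\D_\tau\sim1$ for all $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two forms differ by an automorphism of $\tau$, which gives (1). In (2), $\tau\otimes\C$ has a non-degenerate invariant alternating form. So does $\tau$, by Zariski density, and then all the determinants are squares. With the induced form, (3) is an equality by Mackey's formula. If $G=\langle g\rangle$, then $\D_{\mathbf1}$ is the norm function with $c(\mathbf1)=1/|G|$ and $c(\chi)=1-\chi(g)$ for $\chi\ne\mathbf1$. Now (4) follows from (3), since rational representations of cyclic groups are virtual permutation representations.
\end{proof}

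\begin{definition}
A \emph{pair} $(f,w)$ for $G$ consists of a function $f$ and a multiplicative map $w$ from the orthogonal representations of $G$ to $\{\pm1\}$. A rational representation $\V$ \emph{represents} $w$ if $w(\rho)=(-1)^{\langle\rho,\V\rangle}$ for all orthogonal $\rho$. The pair is \emph{compatible} if $f\sim\D_\V$ for some such $\V$.
\end{definition}

By Lemma \ref{reg}(2), $\D_\V$ depends only on $w$ up to $\sim$.

\begin{lemma}\label{pairs}
Compatible pairs form a group under multiplication. Moreover:
\begin{enumerate}
\item Composing with $\Res_D$ takes compatible pairs for $D\le G$ to compatible pairs for $G$.
\item A compatible pair for $G$ restricts to a compatible pair for each quotient $G/N$.
\item The pair $(1,w)$ is compatible if $w(\rho)=(-1)^{\dim\rho}$, or if $w(\rho)=\det\rho(g)$ for a fixed $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use direct sums for the first claim, $\Ind\V$ for (1), and $\V^N$ for (2). In (3), $w$ is represented by $\Q[G]$ or by $\Q[G]\oplus\Q[G/\langle g\rangle]$, and Lemma \ref{reg}(4) applies.
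\end{proof}

\section{Root numbers and Tamagawa numbers}\label{s:main}

Let $\F/\K$ be a finite Galois extension of non-Archimedean local fields, with group $D$ and residue characteristic $l$. For $H\le D$ we write $\M=\F^H$. To $A/\K$ we attach the pair
$$P=P(A,\F/\K)=(C,w),\qquad C(H)=C(A/\M),\quad w(\rho)=w(A/\K,\rho).$$
Changing $\omega$ multiplies $C$ by a norm function $a^{[D:H]}$. We call $A/\K$ \emph{tame} if it becomes semistable over a tamely ramified extension.

\begin{theorem}\label{local}
Let $\K$ be a finite extension of $\Q_l$. If $l=2$, assume that $\dim A=1$ or that $A$ is tame. Then $P(A,\F/\K)$ is compatible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The global pair $\bigl(H\mapsto C_{A/F^H},\ w(A/L,\cdot)\bigr)$ is the product of the local pairs, composed with restriction to decomposition groups, and of one factor $(1,(-1)^{\dim A\dim\rho})$ for each infinite place. Almost all factors are trivial. By Theorem \ref{local} and Lemma \ref{pairs}, it is compatible.

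Let $\V$ represent the root numbers. If $\chi_\tau$ is orthogonal with odd Schur index, the multiplicity of $\tau$ in $\V$ is $u(A/L,\chi_\tau)$ modulo $2$. For all other $\tau$ we have $\D_\tau\sim1$ by Lemma \ref{reg}(2). So $\D_\V\sim\prod_\tau\D_\tau^{u(A/L,\chi_\tau)}$, and it remains to evaluate at $\Theta$.
\end{proof}

\subsection{Setup}
By Lemma \ref{pairs}(2) we may enlarge $\F$. For a finite extension $\K'/\K$, let $P_{\K'}$ be the pair for $D$ obtained from $P(A,\F\K'/\K')$ by composing with restriction to $\Gal(\F\K'/\K')\le D$. Its value at $H$ is the product of $C(A/\M')$ over the field factors $\M'$ of $\M\otimes_\K\K'$.

With the measure $|\omega|$, the volume of $A(\M)$ is $C(H)/L(A/\M,1)$. The Euler factor is a norm function, with $c(\chi)=L(A/\K,\chi,1)$, because the isomorphism class of the Weil--Deligne representation of $A$ is invariant under $\mathrm{Aut}(\C)$. Hence
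\begin{equation}\label{vol}
C\sim\bigl(H\mapsto\vol A(\M)\bigr).
\end{equation}

We use the standard properties of local constants \cite{De1} freely. We also use the following case of \cite[Theorem 1.14]{DD1}. Let $F/L$ be a Galois extension of number fields, $\Theta$ a Brauer relation, and $p$ a prime that is odd if $\dim A>1$. If $X_p(A/F)\cong\mathcal X\otimes\Q_p$ for a rational representation $\mathcal X$, then
\begin{equation}\label{selmer}
\ord_p\prod_i(C_{A/F^{H_i}})^{n_i}\equiv\ord_p\cC_\Theta(\mathcal X)\mod2.
\end{equation}
Such an $\mathcal X$ exists when the Galois group is an abelian or dihedral $p$-group.

\begin{lemma}\label{easy}
Let $\K$ have any characteristic. If $A$ has good reduction or $\F/\K$ is unramified, then $P$ is compatible. If $\K'/\K$ is unramified of odd degree, then $P_{\K'}=P$.
\end{lemma}

\begin{proof}
For good reduction, $C\sim1$ and $w(\rho)=\det\rho(-1)^{\dim A}$, so Lemma \ref{pairs}(3) applies.

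In general, the component group $\Phi$ carries Grothendieck's symmetric pairing, which is perfect \cite{Mc}. For any isometry $\phi$ of $\Phi$, the form $\langle\phi x,y\rangle-\langle x,\phi y\rangle$ is alternating with radical $\Phi^{\phi^2}$. Therefore $|\Phi^{\phi^2}|\equiv|\Phi|$.

We claim that $|\Phi^{\phi^p}|\equiv|\Phi^\phi|$ for every odd prime $p$. On the $p$-part, both groups lie in the generalised $1$-eigenspace of $\phi$. This is an orthogonal summand on which $\phi$ has odd order, so $\phi$ and $\phi^p$ are squares of isometries there, and the previous paragraph applies. Away from $p$, the quotient $\Phi^{\phi^p}/\Phi^\phi$ is a $\Z[\zeta_p]$-module. The kernel and cokernel of $\phi^p-1$ are dual and have the same composition factors, so these factors are stable under complex conjugation. A self-conjugate prime not dividing $p$ has even residue degree, and the claim follows.

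Now take $\phi$ to be Frobenius. Modulo squares, the Tamagawa number over an unramified extension depends only on the parity of the degree. If $\F/\K$ is unramified, this shows that $C\sim1$. Also $w(\chi\oplus\bar\chi)=1$, so $w$ is represented by a sum of characters of order at most $2$, and Lemma \ref{reg}(4) applies.

Finally, $\M\otimes\K'$ is a product of an odd number of unramified extensions of $\M$ of odd degree, and root numbers do not change in abelian extensions of odd degree. So $P_{\K'}=P$.
\end{proof}

\subsection{The toric part}
Let $\K$ have characteristic $0$, and enlarge $\F$ so that $A/\F$ has split semistable reduction. Raynaud's uniformisation \cite[Chapters II--III]{FC} gives an extension $0\to T\to\tilde A\to B\to0$ over $\K$ and a lattice $Y\subset\tilde A(\F)$ with $A(\overline\K)=\tilde A(\overline\K)/Y$. Here $B$ is principally polarised with good reduction over $\F$, and the polarisation identifies $Y$ with the character group of the torus $T$.

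\begin{proposition}\label{toric}
If $P(B,\F/\K)$ is compatible, then so is $P(A,\F/\K)$.
\end{proposition}

\begin{proof}
By \cite{Sa}, $w(A/\K,\rho)=w(B/\K,\rho)\det(Y\otimes\rho)(-1)\,(-1)^{\langle\rho,Y\rangle}$. By Lemma \ref{pairs}(3), it suffices to show that $\vol A(\M)/\vol B(\M)\sim\D_{Y\otimes\Q}$.

Let $\omega$ be the product of forms $\omega_B$ and $\omega_T$, where $\omega_T$ is a N\'eron form for $T/\K$. Below, cohomology is taken over $\M$. Let $\partial\colon B(\M)\to H^1(T)$ be the connecting map, and put
$$R=\ker\bigl(H^1(Y)\to H^1(\tilde A)\bigr),\qquad N=\ker\bigl(H^1(Y)\to H^1(B)\bigr).$$
Then $\tilde A(\M)/Y^H$ has index $|R|$ in $A(\M)$. The valuation $\nu\colon T(\M)\to\Hom(Y^H,\Z)$ has compact kernel $T(\M)^1$ and finite cokernel, of order $j$ say. It extends to $\tilde A(\M)$ with rational values, and the covolume of a lattice in $\tilde A(\M)$ depends only on its image under $\nu$. Comparing $Y^H$ with a lattice in $T(\M)$ gives
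\begin{equation}\label{three}
\frac{\vol A(\M)}{\vol B(\M)}=\frac{|R|}{|\im\partial|}\cdot\frac{\vol T(\M)^1}{j}\cdot\det\bigl(e_{\F/\M}^{-1}\,\mu\mid Y^H\bigr),
\end{equation}
where $\mu$ is the monodromy pairing over $\F$.

\emph{The first factor.} By local duality for $1$-motives \cite{HS}, the cup product $H^1(T)\times H^1(Y)\to\Q/\Z$ is perfect, and $N$ is the annihilator of $\im\partial$. For $x\in N$, choose $t\in H^1(T)$ with the same image as $x$ in $H^1(\tilde A)$. Then $b(x,x')=t\cup x'$ is a well-defined pairing on $N$ with left kernel $R$.

The polarisation comes from a line bundle on $A$ defined over $\K$ \cite[Lemma 1]{PS}. This gives a line bundle $\mathcal L$ on $\tilde A$ with an action of $Y$. Over $\overline\K$, the $T$-linearisations of $\mathcal L$ form a torsor under the character group $Y$, and translation by $y\in Y$ acts on them as $y$, up to a fixed sign \cite{FC}. Let $y_0\in H^1(\K,Y)$ be the class of this torsor.

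Twist $(\tilde A,\mathcal L)$ by $x$. The result contains a $T$-torsor $Z$ of class $t$, with a line bundle whose image under $\mathrm{Pic}\,Z=H^1(\overline\K[Z]^\times)\to H^1(Y)$ is $y_0\pm x$. The extension $1\to\overline\K{}^\times\to\overline\K[Z]^\times\to Y\to0$ has class $\pm t$, so
$$t\cup(y_0\pm x)=0.$$
Taking $x=0$ shows that $y_0\in N$. In general we see that $b(x,x)$ is additive in $x$. Hence $b$ is antisymmetric and $b(x,x)=b(x,y_0)$. For such a pairing, $|N/R|$ is a square if $b(y_0,y_0)=0$ and twice a square otherwise (see the proof of \cite[Theorem 8]{PS}). Also $b(y_0,y_0)$ is $[\M:\K]$ times its value over $\K$. Since $|N|=|H^1(T)|/|\im\partial|$, the first factor is $\sim|H^1(T)|$.

\emph{The other two factors.} Let $X$ be the coinvariants of $\Hom(Y,\Z)$ under the inertia group of $\M$, and let $\phi$ be the Frobenius of $\M$. Let $\mathcal T^0$ be the connected N\'eron model of $T/\M$. Then $T(\M)/\mathcal T^0(\cO_\M)=X^\phi$ and $H^1(T)=(X_\phi)_{\rm tors}$, and $\nu$ is induced by the natural map $\iota\colon X^\phi\to X_\phi$ \cite[\S7]{Ko}. Thus
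$$\frac{[T(\M)^1:\mathcal T^0(\cO_\M)]}{j\,|H^1(T)|}=\frac{|\ker\iota|}{|\operatorname{coker}\iota|}=\frac1\Delta,$$
where $\Delta$ is the product of the non-zero eigenvalues of $1-\phi$ on $X\otimes\Q$. The third factor of \eqref{three} is $\sim\D_{Y\otimes\Q}(H)f_{\M/\K}^{\rk Y^H}$. The product $f_{\M/\K}^{\rk Y^H}\Delta$ is the leading coefficient, in powers of $1-z$, of
$$\det\bigl(1-z\,\mathrm{Frob}_\K\mid(Y\otimes\C[D/H])^{I_\K}\bigr),$$
so it is a norm function. The volume of $\mathcal T^0(\cO_\M)$ is $|\omega_T/\omega_T^0|_\M$ divided by an Euler factor. It remains to show that $|\omega_T/\omega_T^0|_\M$ is a norm function.

Put $\alpha(\chi)=(Y-\rk Y)\otimes(\chi-\dim\chi)$ and $\alpha_H=\alpha(\C[D/H])$. The base change conductor of a torus is half the Artin conductor of its character group \cite{CY}. Therefore $|\omega_T/\omega^0_T|_\M=q^{\pm a(\alpha_H)/2}$, where $a$ is the conductor exponent and $q$ is the order of the residue field of $\K$. As $\alpha(\chi)$ has dimension $0$ and trivial determinant, $\chi\mapsto\epsilon(\alpha(\chi))$ is Galois-equivariant. By Deligne's formula for orthogonal root numbers \cite{De2}, $\epsilon(\alpha_H)$ is $q^{a(\alpha_H)/2}$ times the Hilbert symbol of $\det Y$ and $\det\C[D/H]$. This symbol is $\det\C[D/H](g)$ for a fixed $g\in D$, which is also a norm function.
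\end{proof}

From now on we may assume that $A$ has good reduction over $\F$. Then $D$ acts semilinearly on its model $\cA/\cO_\F$ and on the special fibre $\bar A$, preserving the polarisations.

\subsection{Positive characteristic}

\begin{proposition}\label{charl}
Let $\K=k((t))$ with $k$ finite, and let $k'$ be the residue field of $\F$. Let $\bar A/k'$ be a principally polarised abelian variety with a semilinear action of $D$. Let $A/\K$ be the descent of $\bar A\otimes_{k'}\F$ along the diagonal action. Then $P(A,\F/\K)$ is compatible.
\end{proposition}

\begin{proof}
Put $L=k(t)$ and $q=|k|$. By the Katz--Gabber theorem \cite{Ka}, there is a Galois extension $F/L$ with group $D$, unramified outside $\{0,\infty\}$, whose completion at $0$ is $\F$. The uniformiser $t/(1-t)$ gives a second such extension $F'$, unramified outside $\{0,1\}$. Descend $\bar A\otimes_{k'}F'$ to $L$, and call the result $A$ again. At each place other than $0$, either $A$ has good reduction or $F/L$ is unramified. By Lemma \ref{easy}, it suffices to show that the global pair of $A$ and $F/L$ is compatible.

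As $A$ is isotrivial, $\Sha(A/M)$ is finite for each $M=F^H$ \cite{Mi}. Hence the Birch--Swinnerton-Dyer conjecture holds for $A/M$ \cite{KT}. Put $\V=A(F)\otimes\Q$, with the height pairing divided by $\log q$, which is rational. Put $z=q^{-s}$. Then $L(A/M,s)$ vanishes at $s=1$ to order $\dim\V^H$, and its leading coefficient in powers of $1-qz$ is congruent to
$$|\Sha(A/M)|\cdot\D_\V(H)\cdot C_{A/M}\cdot q_M^{(1-g_M)\dim A}.$$
Here $g_M$ is the genus of $M$, and $q_M$ is the order of its constant field.

The functions $L(A,\chi,s)$ are rational in $z$ and Galois-equivariant in $\chi$, so this leading coefficient is a norm function of $H$. The same argument with Artin $L$-functions applies to $q_M^{g_M-1}$, which is the leading coefficient of the zeta function of $M$ at $z=\infty$. By \cite[Theorem 8]{PS}, $|\Sha(A/M)|$ is a square or twice a square according as the Cassels--Tate pairing $\langle c,c\rangle$ vanishes or not, where $c$ is a class coming from $\Sha(A/L)[2]$. This pairing is $[M:L]$ times its value over $L$, so $|\Sha(A/M)|$ is a norm function too. We conclude that $C_{A/M}\sim\D_\V$.

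Tate's inequality gives $\ord_{s=1}L(A,\chi,s)\ge\langle\chi,\V\rangle$ for each irreducible $\chi$. Equality holds for the regular representation, so it holds for each $\chi$. By the functional equation and the product formula for its constant \cite{De1}, $\V$ represents the global root numbers.
\end{proof}

\subsection{Odd residue characteristic}

\begin{lemma}\label{congr}
Let $\K$ have any characteristic, with uniformiser $\pi$, and let $s\ge1$ be such that $\pi^s$ lies in the different of $\F/\K$. Put $\Lambda=\Lie\cA$, and take $\omega$ dual to a basis of $\Lambda^D$. Then $C$ depends only on the reductions of $\cO_\F$ and $\cA$ modulo $\pi^{4s}$, with their actions of $D$.
\end{lemma}

\begin{proof}
Since $\pi^s$ is a trace from $\cO_\F$ to $\cO_\M$, it kills $H^1(H,\cdot)$ of every semilinear $\cO_\F$-module. Let $\cA_n\subset\cA(\cO_\F)$ be the kernel of reduction modulo $\pi^n$. For $n\le n'\le2n$ we have $\cA_n/\cA_{n'}=\pi^n\Lambda/\pi^{n'}\Lambda$.

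Suppose that a point $x$ is $H$-invariant modulo $\pi^n$, with $n>3s$. In $\cA_{n-s}/\cA_{2n-3s}$, the cocycle $hx-x$ is $\pi^s$ times a cocycle, so it is a coboundary. Hence we can change $x$ by an element of $\cA_{n-s}$ to make it invariant modulo $\pi^{2n-3s}$. By iteration, $x$ is congruent modulo $\pi^{n-s}$ to an invariant point. The same holds for $\Lambda$ and $\cO_\F$.

With $n=4s$, this shows that the given data determine the images of $A(\M)$, $\Lambda^D$ and $\cO_\M$ modulo $\pi^{3s}$. With $n=m+s+1$ and $m\ge3s$, it shows that $\cA_m^H$ and $\pi^m\Lambda^H$ have the same image in $\pi^m\Lambda/\pi^{m+1}\Lambda$. These two groups have equal volume for large $m$, and hence for $m=3s$. So
$$\vol A(\M)=[A(\M):\cA_{3s}^H]\cdot\vol(\pi^{3s}\Lambda^H).$$
Dual bases for the trace form give $\pi^s\Lambda\subset\cO_\F\Lambda^D$. So the lattice $\cO_\M\Lambda^D$, which has volume $1$, contains $\pi^{3s}\Lambda^H$, with index the order of its image modulo $\pi^{3s}$. Thus $\vol A(\M)$ is determined. The Euler factor is determined by $\bar A$.
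\end{proof}

\begin{lemma}\label{oddgroup}
Let $\K/\Q_l$ be finite with $l$ odd, and let $A/\K$ have potentially good reduction. Let $\Psi$ be a Brauer relation for an abelian $l$-group $\Gamma=\Gal(\mathcal E/\K)$. Then $C(\Psi)$ is a square.
\end{lemma}

\begin{proof}
The prime-to-$l$ part of $\vol A(\mathcal E^H)$ is the number of $H$-invariants in the prime-to-$l$ torsion of $A(\mathcal E)$. This module has order prime to $|\Gamma|$, so the number depends only on $\C[\Gamma/H]$. Hence $C(\Psi)$ is a power of $l$.

Write the moduli stack of principally polarised abelian varieties as $[Z/\mathrm{GL}_r]$, with $Z$ smooth over $\Z$. Nearby points of $Z(\K)$ give abelian varieties whose good models over a fixed Galois extension are equivariantly isomorphic modulo a high power of $\pi$. By Lemma \ref{congr} they have the same $C(\Psi)$. Points algebraic over $\Q$ are dense in $Z(\K)$, so we may assume that $A$ is defined over a number field $L$ with $L_v=\K$.

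By the Grunwald--Wang theorem, there is a $\Gamma$-extension of $L$ with completion $\mathcal E$ at $v$ in which the other bad places split completely. Only $v$ contributes to the left side of \eqref{selmer} for $\Psi$. The only orthogonal irreducible representation of $\Gamma$ is $\mathbf1$, so $\D_{\mathcal X}$ is equivalent to a power of $\D_{\Q[\Gamma]}\sim1$. Hence $\ord_lC(\Psi)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for odd $l$]
By Lemma \ref{easy} we may pass to the unramified cubic extension, so that $\K\ne\Q_l$. Then $\K$ has a totally ramified $\Z_l^2$-extension. Let $\K_n$ be its layer with group $\Gamma=(\Z/l^n)^2$. Artin's induction theorem gives a Brauer relation
$$\Psi=l^{2n}\,\Gamma-\sum_{J\text{ cyclic}}a_JJ,$$
and $\sum a_J$ is odd by counting dimensions. Apply Lemma \ref{oddgroup} over each $\M$ to the restriction of $\Psi$ to $\Gal(\M\K_n/\M)$. As root numbers do not change in $\K_n^J/\K$, we get
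$$P=\prod_J\bigl(P_{\K_n^J}\bigr)^{a_J}.$$
So it suffices to treat $\F'/\K'$, where $\K'=\K_n^J$, $\F'=\F\K'$ and $n$ is large.

Normalise the valuation by $v(\F^\times)=\Z$. Each $\K'$ contains the $n$th layer $\mathcal E_n$ of a $\Z_l$-subextension. The valuation of the different of $\F\mathcal E_n/\mathcal E_n$ tends to $0$ \cite[\S3.2]{Ta}. It does not increase under base change, and the $\Z_l$-subextensions form a compact set, so the convergence is uniform. Hence for large $n$, each $\K'$ has a uniformiser $\pi$ and an $s\ge1$ such that $\pi^s$ lies in the different of $\F'/\K'$ and $v(\pi^{5s})\le1$.

Let $k$ be the residue field of $\K'$. Then $\cO_{\K'}/\pi^{5s}\cong k[t]/t^{5s}$, and the upper ramification breaks of $\F'/\K'$ are less than $2s$. By \cite[3.5, 3.7.1]{De3}, the Weil groups of $\K'$ and $\K^\flat=k((t))$ agree modulo their $5s$th ramification groups, and corresponding representations have the same local constants. Let $\F^\flat$ correspond to $\F'$. It is obtained by transporting the minimal polynomial of a generator of $\cO_{\F'}$. By Hensel's lemma, the resulting isomorphism $\cO_{\F'}/\pi^{4s}\cong\cO_{\F^\flat}/t^{4s}$ is Galois-equivariant.

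The map $\cO_\F\to\cO_{\F'}/\pi^{4s}$ factors through the residue field. So modulo $\pi^{4s}$, the good model of $A/\F'$ is the constant abelian scheme $\bar A$ with the diagonal action. Let $A^\flat/\K^\flat$ be the descent of $\bar A\otimes\F^\flat$. The pairs of $A/\K'$ and $A^\flat/\K^\flat$ have the same $C$ by Lemma \ref{congr}. They have the same $w$, since both Weil representations are given by the action on the Tate module of $\bar A$. Now apply Proposition \ref{charl}.
\end{proof}

\subsection{Residue characteristic $2$}
Let $\K/\Q_2$ be finite, with uniformiser $\pi$ and residue field $k$.

\begin{proposition}\label{descent}
Suppose that $A$ is tame or an elliptic curve. Let $n$ be an odd square and $\K'=\K(\pi^{1/n})$. Then $P\cdot P_{\K'}$ is compatible.
\end{proposition}

\begin{proof}
Identify the tame quotients of the absolute Galois groups of $\K$ and $\K^\flat=k((t))$ by matching $\pi$ with $t$. Both groups split over this quotient. By Koch's theorem, the wild inertia group of $\K^\flat$ is a free pro-$2$ operator group of infinite rank over it \cite[\S7.5]{NSW}. So $D$ is also the Galois group of an extension $\F^\flat/\K^\flat$, with the same wild inertia subgroup and the same tame quotient. Let $A^\flat$ be the descent of $\bar A\otimes\F^\flat$. The assertion holds for $A^\flat$ and $k((t^{1/n}))$ by Proposition \ref{charl}. We show that $P\cdot P_{\K'}$ is the same for $A$ and $A^\flat$.

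Let $U$ be the symplectic Weil representation of $A$ twisted by $\rho$, and let $R=\Ind_{\K'/\K}\mathbf1$. The Galois group permutes the $n$th roots of $\pi$ by affine maps of $\Z/n$. By Zolotarev's lemma these have sign $1$, as $n$ is an odd square. So $\det R=1$, and the second component of $P\cdot P_{\K'}$ is $w(U)w(U\otimes R)$.

Write $U=U_0\oplus U_1$, where $U_0$ is the space fixed by wild inertia. Since $R$ is tame, \cite[Th\'eor\`eme 4.6]{DH} gives $w(U_1\otimes R)=w(U_1)^n\det R(\gamma)$ for some $\gamma\in\K^\times$. So $U_1$ contributes $1$. The contribution of $U_0$ involves only tame representations, and is the same for both fields by \cite[3.7.1]{De3}.

The first component at $H$ is $C(A/\M)\prod C(A/\M')$, over the factors $\M'$ of $\M\otimes\K'$. Modulo squares it does not depend on $\omega$, which we take to be a N\'eron form over $\M$. Suppose that $A/\M$ is tame. Then the component groups have odd order \cite{ELL}, so they are the torsion of the inertia cohomology of the odd Tate modules. The terms $|\omega/\omega^0|_{\M'}$ are determined by the action of inertia on $\Lie\bar A$ \cite{Ed}. These data agree for $A$ and $A^\flat$. If $A/\M$ is not tame, then $A$ is an elliptic curve, and the two values agree by Lemma \ref{kodaira}.
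\end{proof}

Take $n$ divisible by the odd part of $e_{\F/\K}$, and then pass to a suitable unramified extension of odd degree. By Proposition \ref{descent} and Lemma \ref{easy}, we are reduced to the case where $D$ is a $2$-group. If $A$ is tame, it now has good reduction and we are done. So let $A=E$ be an elliptic curve.

We use three facts about $2$-groups.
\begin{enumerate}
\item[(a)] Every rational representation is a virtual permutation representation \cite{Se}.
\item[(b)] An irreducible rational representation has Schur index $1$, unless it has symplectic constituents and is induced from the faithful one of a generalised quaternion subquotient \cite{Rq}. In that case it is obtained from $\{1\}-Z\in\mathrm B(Q_8)$ by induction and inflation, where $Z$ is the centre.
\item[(c)] The Brauer relations are generated by those induced and inflated from the following relations $\Theta_G$ in subquotients $G$ (Tornehave--Bouc; see \cite{Bo}, \cite[\S5]{BD}). For $G=C_2^2$, it is $\{1\}-\sum_{|J|=2}J+2G$. For a dihedral group $G$ of order at least $8$, generated by reflections $s,t$ and with centre $\langle z\rangle$, it is $\langle s\rangle-\langle s,z\rangle-\langle t\rangle+\langle t,z\rangle$.
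\end{enumerate}

Root numbers of orthogonal twists are invariant under Galois conjugation \cite{Ro}. So by (b), for any $E$ and any $2$-extension, $w$ is represented by some $\V$. Put $\delta=C\cdot\D_\V$. Up to $\sim$, it restricts to the corresponding function for each subquotient, because induction changes root numbers only by a factor $(\pm1)^{\dim\rho}$. In the next two lemmas, the reduction of $E/\F$ is arbitrary.

\begin{lemma}\label{dihedral}
If $D$ is $C_2^2$ or a dihedral $2$-group, then $\delta(\Theta_D)=1$.
\end{lemma}

\begin{proof}
Let $G$ be as in (c). For rational $\tau$, we claim that $\cC_{\Theta_G}(\tau)\equiv2^{\langle\sigma_G,\tau\rangle}$, with $\sigma_G$ as follows. For $G=C_2^2$ it is the regular representation. For dihedral $G$ it is $\rho\oplus\chi_s\oplus\chi_t$, where $\rho$ is any faithful irreducible representation and $\chi_s,\chi_t$ are the quadratic characters with non-cyclic kernel. This is immediate from the definition for non-faithful irreducible $\tau$. The faithful case follows from $\cC_{\Theta_G}(\Q[G/\langle s\rangle])\equiv1$. Also $C(\Theta_D)$ is a power of $2$, as in Lemma \ref{oddgroup}.

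Suppose that $\F/\K$ is the completion at $v_0$ of a $G$-extension of number fields $F/L$. Suppose that $E$ is defined over $L$, with good reduction at the other finite places that ramify in $F$. The pairs at all places other than $v_0$ are compatible by Lemma \ref{easy}. So \eqref{selmer} shows that $\delta(\Res_D\Theta_G)=1$, provided that
\begin{equation}\label{par}
(-1)^{\langle\sigma_G,X_2(E/F)\rangle}=w(E/L,\sigma_G).
\end{equation}
We may replace $E$ by a $v_0$-adically close curve without changing $P$ \cite[Proposition 3.3]{DD2}. We also recall that the $2$-parity conjecture holds for an elliptic curve over any quadratic extension of its base field \cite[Corollary 4.8]{DD2}.

If $D=C_2^2$, we can take $G=D$ by weak approximation. Then \eqref{par} is the $2$-parity conjecture for $E/F$.

If $D$ is dihedral, take $F/L$ and $E$ from Proposition \ref{cm}. That proposition gives \eqref{par} for the summand $\rho$. For $\chi_s\oplus\chi_t$, it is the $2$-parity conjecture for the twist of $E$ by $\chi_s$ over the quadratic field cut out by $\chi_s\chi_t$. So $\delta(\Res_D\Theta_G)=1$.

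If $|G|\ge16$, put $s'=tst$ and $G'=\langle s,s'\rangle$. Then
$$\Res_{G'}\Theta_G=\langle s\rangle-\langle s,z\rangle+\langle s'\rangle-\langle s',z\rangle-\{1\}+\langle z\rangle=\Theta_{G'}-\Theta_{\langle s',z\rangle}.$$
By iteration and Mackey's formula, $\Res_D\Theta_G$ is $\pm\Theta_D$ plus relations induced from subgroups $C_2^2$. We have shown that $\delta$ is trivial on the latter.
\end{proof}

\begin{lemma}\label{quat}
If $D=Q_8$, then $\delta(\{1\}-Z)=1$.
\end{lemma}

\begin{proof}
Norm functions are trivial on $\Theta=\{1\}-Z$, since $\C[D/\Theta]=\chi^{\oplus2}$ with $\Q(\chi)=\Q$. Put $\M=\F^Z$ and $\F=\M(\sqrt a)$. Let $X\subset\F$ be a small free $\Z_2[D]$-lattice, embedded in $E(\F)$ by $\omega$ and the exponential. For a $\Z[D]$-lattice $S$, put
$$i(S)=[\Hom_D(S,E(\F)):\Hom_D(S,X)].$$
Let $\mathfrak L=\Z[D]/(1+z)$ be the Lipschitz order, where $Z=\langle z\rangle$. The norm map $N\colon E(\F)\to E(\M)$ has kernel $\Hom_D(\mathfrak L,E(\F))$, so
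\begin{equation}\label{q8}
\frac{\vol E(\F)}{\vol E(\M)}=\frac{i(\mathfrak L)}{[E(\M):NE(\F)]}\cdot\frac{\vol X}{\vol X^Z}.
\end{equation}

We first show that $i(\mathfrak L)$ is a square. Let $\mathfrak H$ be the Hurwitz order and $\mathfrak P$ its prime above $2$. Then $\mathfrak P\subset\mathfrak L\subset\mathfrak H$, the lattice $\mathfrak P$ is dual to $\mathfrak H$, and $D$ acts trivially on $\mathfrak H/\mathfrak P=\bF_4$. The index $i(\mathfrak H)$ is the order of a finite $\mathfrak H$-module, so it is a square.

Put $W=H^1(\K,E[2])$. Its cup product is perfect and alternating \cite{PR}. Its dimension is $2h$, where $2^h=2^{[\K:\Q_2]}|E(\K)[2]|$. Consider the isogeny of twisted powers $\Hom(\mathfrak H,E)\to\Hom(\mathfrak P,E)$, with kernel $E[2]\otimes\bF_4$. The image of its connecting map is an $\bF_4$-subspace $U\subset W\otimes\bF_4$. The isogeny is self-dual, and the pairing on its kernel is the Weil pairing tensored with $\Tr(x\bar y)$. So by Tate duality, $U^\perp=\bar U$ for the $\bF_4$-bilinear extension of the cup product. Hence $U$ has dimension $h$, and the alternating form on $U$ has radical $U\cap\bar U=(U\cap W)\otimes\bF_4$. It follows that $|U\cap W|\equiv2^h$.

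The map $\Hom_D(\mathfrak H,E(\F))\to\Hom_D(\mathfrak L,E(\F))$ has kernel $E(\K)[2]$ and cokernel isomorphic to $U\cap W$. The corresponding map for $X$ is injective with cokernel of order $2^{[\K:\Q_2]}$. So $i(\mathfrak L)/i(\mathfrak H)=|U\cap W|/2^h$ is a square.

Next, the Kramer--Tunnell formula \cite[Theorem 1.5]{DD2} states that
$$(-1)^{\dim_{\bF_2}E(\M)/NE(\F)}=w(E/\M)\,w(E_a/\M)\,(-\Delta_E,a)_\M,$$
where $E_a$ is the quadratic twist. The Hilbert symbol is $1$, because $\Delta_E\in\K$ and the transfer $Q_8\to Z$ is trivial. As $\det\C[D/Z]=1$, we have $w(E_a/\M)=w(E/\K,\chi\oplus\bar\chi)=1$ and $w(E/\M)=(-1)^{\dim\V^Z}$. Thus
$$[E(\M):NE(\F)]\equiv2^{\dim\V^Z}\equiv\D_\V(\Theta).$$
By \eqref{vol} and \eqref{q8}, $\delta(\Theta)\equiv\vol X/\vol X^Z$. The same $X$ can be used for any two curves, so $\delta(\Theta)$ does not depend on $E$. It is trivial for a curve with good reduction.
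\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $l=2$]
We have reduced to the case where $D$ is a $2$-group and $E/\F$ has good reduction. The component groups are killed by $|D|$ \cite{ELL}, so the values of $C$ are powers of $2$. By (a) and Lemma \ref{reg}(3), the same holds for $\D_\V$ up to $\sim$. So we may assume that $\delta$ takes values in $\{1,2\}$.

By (c) and Lemma \ref{dihedral}, $\delta$ is trivial on Brauer relations. By (a), it is then a function of rational representations. If an irreducible $\tau$ has Schur index $2$, then $\delta(\tau)=1$ by (b) and Lemma \ref{quat}, and we put $c(\chi_\tau)=1$. Otherwise choose $c(\chi_\tau)\in\Q(\chi_\tau)$ of norm $\delta(\tau)$. This is possible because $2$ is a norm from every subfield of $\Q(\zeta_{2^r})$. So $\delta$ is a norm function.
\end{proof}

\section{Applications}\label{s:app}

Let $A$, $F/L$ and $G$ be as in Theorem \ref{main}. In particular, $A$ may be any elliptic curve. The parity conjecture for twists asserts that $w(A/L,\chi)=(-1)^{\langle\chi,A(F)\otimes\C\rangle}$ for self-dual $\chi$.

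\subsection{Norm relations test}
Let $\rho$ be irreducible, and let $\Theta=\sum n_iH_i$ satisfy
$$\C[G/\Theta]=\Bigl(\bigoplus_{\sigma\in\Gal(\Q(\rho)/\Q)}\rho^\sigma\Bigr)^{\oplus m}.$$
Put $C(\Theta)=\prod_i(C_{A/F^{H_i}})^{n_i}$. The test of \cite{DEW} predicts positive rank over $F$ if $C(\Theta)$ is not a norm from some quadratic subfield of $\Q(\rho)$, or if $m$ is even and $C(\Theta)$ is not a square. In both cases the hypothesis of the next result holds.

\begin{corollary}\label{nrt}
Suppose that $C(\Theta)$ is not of the form $N_{\Q(\rho)/\Q}(x)^my^2$ with $x\in\Q(\rho)$ and $y\in\Q$. Then $w(A/L,\chi)=-1$ for some irreducible orthogonal representation $\chi$ of $G$. So the parity conjecture for twists implies that $A(F)$ is infinite.
\end{corollary}

\begin{proof}
Otherwise $\V=0$ represents the root numbers. The global pair is compatible, so $H\mapsto C_{A/F^H}$ is a norm function, and $C(\Theta)\equiv N_{\Q(\rho)/\Q}(c(\rho))^m$.
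\end{proof}

\subsection{Regulators}

\begin{corollary}
Assume the parity conjecture for the orthogonal twists of $A$ by representations of $G$. Let $\Theta=\sum n_iH_i$ be a $K$-relation such that no constituent of $A(F)\otimes\C$ occurs in $\C[G/\Theta]$. Then
$$\prod_i\bigl(C_{A/F^{H_i}}\Reg_{A/F^{H_i}}\bigr)^{n_i}\in N_{K/\Q}(K^\times)\cdot\Q^{\times2}.$$
\end{corollary}

\begin{proof}
By assumption $\V=A(F)\otimes\Q$ represents the root numbers, so $C_{A/F^H}\sim\D_\V$. Up to rational squares, the product of regulators is $\D_\V(\Theta)$ computed with the height pairing. This pairing differs from a rational one by an automorphism $\alpha$ of $\V\otimes\mathbb R$. The hypothesis on $\Theta$ gives $\prod_i\det(\alpha\mid\V^{H_i}\otimes\mathbb R)^{n_i}=1$.
\end{proof}

\appendix
\section{Tamagawa numbers in tame extensions}

\begin{lemma}\label{kodaira}
Let $\M$ be a local field of any characteristic, with residue field of order $q=2^f$. Let $E/\M$ be an elliptic curve with potentially good reduction that is not tame. Let $n$ be an odd square and $a\in\M^\times$, and put $d=\gcd(n,v(a))$ and $e=n/d$. Then, with $\M'$ running over the factors of $\M[x]/(x^n-a)$,
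$$C(E/\M)\prod_{\M'}C(E/\M')\equiv q^{(e-1)/2}.$$
\end{lemma}

\begin{proof}
Each $\M'/\M$ has ramification index $e$. The residue degrees are the cycle lengths of an affine map $y\mapsto qy+b$ of $\Z/d$, so their sum $d$ is odd. Note that $d\equiv e\bmod8$. We may take $\omega$ minimal over $\M$.

Types IV and IV$^*$ are tame. Put $\eth=2,3,6,9,10$ for the remaining types II, III, I$_m^*$, III$^*$, II$^*$. By \cite[Theorem 3]{DD3}, the type over $\M'$ has invariant $e\eth\bmod12$, and the valuation of the minimal discriminant is $e\,v(\Delta)-12\lfloor e\eth/12\rfloor$. So the differentials contribute $q^{\lfloor e\eth/12\rfloor}$ modulo squares. The parity of this exponent is the same for $\eth$ and $12-\eth$.

\emph{Type} I$_m^*$. The exponent is $(e-1)/2$. The map of component groups has kernel killed by $e$ \cite{ELL}, and both groups have order $4$, so it is an isomorphism. Hence $c(E/\M')\equiv c(E/\M)$ if the residue degree is odd, and $c(E/\M')$ is a square otherwise. The Tamagawa numbers contribute a square.

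\emph{Types} III, III$^*$. Every Tamagawa number is $2$. By Zolotarev's lemma, the number of factors $\M'$ is even exactly when $\bigl(\frac qd\bigr)=-1$. So the Tamagawa numbers contribute $q^{(e^2-1)/8}$. Finally, $\lfloor e/4\rfloor+(e^2-1)/8\equiv(e-1)/2\bmod2$.

\emph{Types} II, II$^*$. If $3\nmid e$, every Tamagawa number is $1$, and $\lfloor e/6\rfloor\equiv(e-1)/2\bmod2$. Suppose that $3\mid e$. There is a minimal equation with $v(a_6)\in\{1,5\}$ and $v(a_i)/i>v(a_6)/6$ for $i<6$. So over $\M'$ the type is I$_0^*$, and the cubic in Tate's algorithm is $y^3$ plus a unit. It has exactly one root when the residue field has non-square order, and $0$ or $3$ roots otherwise. The Tamagawa numbers therefore contribute $q^d\equiv q$, and $\lfloor e/6\rfloor+1\equiv(e-1)/2\bmod2$.
\end{proof}

\section{CM points}\label{s:cm}

\begin{proposition}\label{cm}
Let $\F/\K$ be a dihedral $2$-extension of $2$-adic fields, of degree at least $8$, and let $E_0/\K$ be an elliptic curve. There are a dihedral $2$-extension of number fields $F/L$, with completion $\F/\K$ at a place $v_0$, and an elliptic curve $E/L$ arbitrarily close to $E_0$ at $v_0$, such that:
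\begin{enumerate}
\item $E$ has good reduction at the other finite places that ramify in $F$;
\item some faithful irreducible $\rho$ has $w(E/L,\rho)=-1$ and $\langle\rho,X_2(E/F)\rangle=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of data.} Let $\K'/\K$ be the quadratic subfield over which $\F$ is cyclic. Then $\F$ is cut out by a character $\psi_{v_0}$ of $\K'^\times/\K^\times$. Choose a totally real field $L$ with $L_{v_0}=\K$ and with a second place $\p\mid2$. Choose $E/L$ close to $E_0$, with good reduction at $\p$ and multiplicative reduction at another place $v_1$. In particular $E$ has no complex multiplication. Only finitely many $j$-invariants in $L$ are non-modular \cite{FLS}, so we may take $E$ modular.

Choose a totally imaginary quadratic extension $L'/L$, with character $\eta$, whose completion at $v_0$ is $\K'$. We require it to be unramified at $v_1$, and split at $\p$ and at all bad places other than $v_0,v_1$. Let $T$ be the torus over $L$ with $T(L)=L'^\times/L^\times$. Then $T(L)$ is discrete and cocompact in $T(\bA_f)$, and meets any finite product of local groups trivially. So $\psi_{v_0}$ extends to a finite order character $\psi_0$ of $T(L)\backslash T(\bA_f)$ that is unramified at the other bad places. Taking its $2$-part, we may assume that it has $2$-power order.

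Let $\Sigma$ be the set of places where $w(E/L_v,\Ind\psi_0)\ne\eta_v(-1)$. It contains all infinite places, and no finite place that is good or split. Whether it contains $v_0$ depends only on the given local data. It contains $v_1$ exactly when $v_1$ is inert. So we can choose $L'$ to make $|\Sigma|$ odd.

Let $T^0$ be the maximal compact subgroup of $T(\bA_f^\p)$, and put $\mathcal G=T(L)\backslash T(\bA_f)/T^0$. Then $\mathcal G\cong\Delta\times\Z_2^r$ with $\Delta$ finite. For any finite order character $\xi$ of $\mathcal G/\Delta$, the character $\psi=\psi_0\xi$ agrees with $\psi_0$ at the non-split places. It cuts out a dihedral $2$-extension $F/L$ satisfying (1), and $\rho=\Ind\psi$ has root number $(-1)^{|\Sigma|}=-1$.

\emph{The Shimura curve.} Let $\mathbf G$ be the projective unit group of the quaternion algebra over $L$ ramified at $\Sigma$ minus one real place. Embed $T$ in $\mathbf G$, with fixed point $h$ in the upper half plane. The associated Shimura curves $\mathrm{Sh}_U$ have CM points $[h,g]$ for $g\in\mathbf G(\bA_f)$. These are defined over $L'^{\rm ab}$, and $t\in T(\bA_f)$ acts through reciprocity by $[h,g]\mapsto[h,tg]$.

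Consider the maps $\mathrm{Sh}_U\to E$ over $L$ that kill the Hodge class. After tensoring with $\C$, they form the finite part of the Jacquet--Langlands transfer of the automorphic representation of $E$ \cite[Chapter 3]{YZZ}. This space contains $f\ne0$ with $tf=\psi_0(t)f$ for all $t\in T^0$. At non-split places this is the theorem of Tunnell and Saito \cite[Chapter 1]{YZZ}, by the choice of $\Sigma$. At split places it is clear from the Kirillov model. Fix $U$ fixing $f$.

We use Nekov\'a\v r's theorem \cite[Theorem 3.2]{Ne}. For $E$ without complex multiplication, it states that if the image of a CM point has non-torsion $\psi$-component, then the $\psi$-part of $E(F)$ has rank one and the $\psi$-part of $\Sha(E/F)$ is finite. This gives (2).

Identify $\mathbf G(L_\p)$ with $\mathrm{PGL}_2(L_\p)$ so that $T(L_\p)$ is diagonal, and put $g_n=\left(\begin{smallmatrix}1&2^{-n}\\0&1\end{smallmatrix}\right)\in\mathbf G(L_\p)$. Then $\varphi_n(t)=\psi_0(t)^{-1}f([h,tg_n])$ is a locally constant function $\mathcal G\to E(L'^{\rm ab})\otimes\C$. Let $t_1=1,t_2,\dots,t_m$ represent $\Delta$. If $\sum_i\varphi_n(t_i)\ne0$, then by Fourier expansion $f([h,g_n])$ has non-zero $\psi_0\xi$-component for some $\xi$ as above. So it suffices to find such an $n$.

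\emph{Zariski density.} Put $x_n=([h,t_ig_n])_i\in\mathrm{Sh}_U^m$. The degree of each coordinate tends to infinity. Let $Z$ be a positive-dimensional irreducible component of the Zariski closure of $\{x_n\}$ over $\C$. No coordinate is constant on $Z$. By the Andr\'e--Oort conjecture, which is known for points in one Hecke orbit \cite{KY}, $Z$ is special. So either $Z$ is a connected component of $\mathrm{Sh}_U^m$, or two coordinates $i\ne j$ are related on $Z$ by a Hecke correspondence.

In the second case, for infinitely many $n$ there is $b_n\in T(L)$ such that $g_n^{-1}s_ng_n$ lies in a fixed compact set, where $s_n=b_nt_it_j^{-1}$. If the $\p$-component of $s_n$ is $\mathrm{diag}(a_n,1)$, then $(a_n-1)2^{-n}$ is bounded, so $a_n\to1$. Hence the $b_n$ lie in a compact subset of $T(\bA_f)$, and we may assume that they are all equal. Then $s=s_n$ has trivial $\p$-component.

Some power of $s$ lies in $T(L)T^0$, and its $\p$-component shows that it lies in $T^0$. As $T(\bA_f^\p)/T^0$ is torsion-free, $s\in T^0$. So $t_i=t_j$ in $\mathcal G$, a contradiction. Thus $Z$ is a connected component.

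\emph{Conclusion.} Suppose that $\sum_i\varphi_n(t_i)=0$ for all $n$. Apply a $\Q$-linear map $\C\to\Q$ that does not kill $f$, and clear denominators. We obtain morphisms $f_i\colon\mathrm{Sh}_U\to E$ such that $\sum_if_i([h,t_ig_n])$ is torsion for all $n$. The map $f_1$ is non-constant on every geometric component, since these are conjugate over $L$. The torsion of $E(L'^{\rm ab})$ is finite, by Serre's open image theorem. So the non-constant morphism $\sum_if_i\colon Z\to E$ takes finitely many values on a dense set, which is impossible.
\end{proof}

\end{document}
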